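\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\begin{document}

\title{Universality of Sudden and Adiabatic Forcing\\ in Mean Field Channel Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Particles driven through a strongly disordered medium begin to flow, along a
sparse network of channels, when the force exceeds a threshold. On the basis of
simulations, Watson and Fisher conjectured that the critical exponents are the
same whether the force is raised suddenly or adiabatically, although only
sudden forcing makes particles collide below threshold. We prove this for their
one-deep model in mean field theory. Collisions strictly raise the threshold.
At a distance $\delta$ above it, the current is of order $\delta^2$ and the
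drainage basin fraction is of order $\delta$, as for adiabatic forcing. The
current relaxes in a time of order $\delta^{-3/2}$, whereas the channel network
needs a time of order $\delta^{-2}$, so that collisions are dangerously
irrelevant. No small parameter or scaling hypothesis is used. The conjecture in
two dimensions remains open.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

When pinning is strong enough to destroy the vortex lattice of a thin
superconducting film, vortices near the critical current can move along a few
persistent channels while the rest stay trapped. Watson and Fisher introduced a
lattice model of this kind of plastic flow\cite{wf1} and simulated its threshold
in two dimensions.\cite{wf2} They measured the exponents $\beta$, $\Gamma$ and
$\nu$ of the current, the drainage basin and the correlation length, and reached
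three conclusions. Sudden and adiabatic forcing have different thresholds but
appear to have the same exponents. The relation $\beta=1+\Gamma$ appears to hold
for both. Finally, the flow pattern converges more slowly than the current.

Analytic work on the threshold has dealt with the adiabatic problem, in which
particles move one at a time. Narayan and Fisher\cite{nf} found $\Gamma=1$ and
$\nu=3/2$ in mean field theory, and hence $\beta=2$. The same transition occurs
in aggregation with deposition and evaporation,\cite{mkb,rajesh} and it has been
studied rigorously as runoff or parking on a random tree.\cite{jones,gp,ch,contat}
All of these treatments rely on a closed recursion for the {\em number\/} of
particles that pass a site.

There is no such recursion after a sudden increase of the force. Two particles
that reach a site together leave by different outlets, so the whole set of
arrival times matters. For this reason Ref.~\onlinecite{wf2} had no theory of the
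sudden threshold even in the mean field limit, and we know of no later one. In
this paper we determine the mean field exponents for sudden forcing rigorously,
and thereby prove all three conclusions in that limit.

\subsection{Outline}

The remainder of this section describes the model and states the results.
Section~\ref{sec:model} introduces the main tool, an effective mass for a stream
of particles, and uses it to locate the threshold. The exponents are derived in
Sec.~\ref{sec:crit}, and the channel network is treated in Sec.~\ref{sec:net}.
Section~\ref{sec:conc} discusses the scope of the results.

\subsection{Model}

We study the one-deep model of Refs.~\onlinecite{wf1,wf2}. Each site has two
inlets from the row above and two outlets to the row below. One outlet, chosen
at random, is primary and the other is secondary. Just after the force is
applied, each site is independently a {\em source}, holding one excess particle,
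with probability $p$. Otherwise it is a {\em trap\/} with room for one particle.
Excess particles advance one row per time step. A lone particle takes the
primary outlet, and two particles take one outlet each.

Mean field theory means, as in Ref.~\onlinecite{wf1}, that the two inlets of a
site are independent. This is exact if the outlets of each row are joined to the
inlets of the next by a random permutation and the width tends to infinity. The
sites above any outlet then form a binary tree.

Let $J(t)$ be the mean number of moving particles per site at time $t$, and let
$J=J(\infty)$. The basin fraction $B$ is the probability that the path of primary
outlets from a site never meets a trap that stays unfilled.

\subsection{Dynamic critical behavior}

We write $a\lesssim b$ for $a\leq Cb$, and $a\asymp b$ if also $b\lesssim a$.
The positive constants $c$ and $C$ do not depend on times, lengths or the
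distance to threshold. Integer parts are omitted. Let $\Theta(t)$ be the fraction
of the current at time $t$ that flows outside the steady-state channel network,
which is defined in Sec.~\ref{sec:net}.

\begin{theorem}
For sudden forcing in mean field theory there is a threshold
$p_c\in(\frac14,\frac12)$ such that $J=B=0$ for $p\leq p_c$. For small
$\delta=p-p_c\geq0$,
\begin{equation}
J\asymp\delta^2,\qquad B\asymp\delta,\qquad
J(t)\asymp t^{-4/3}+\delta^2\quad(t\geq1).
\label{eq:main}
\end{equation}
For small $\delta>0$, $\Theta(t)\gtrsim1$ whenever $t\leq\delta^{-2}$. For every
$\lambda\geq1$,
\begin{equation}
\limsup_{\delta\downarrow0}\Big[\frac{J(\lambda\delta^{-3/2})}{J}-1\Big]
\lesssim\lambda^{-4/3},\qquad
\limsup_{\delta\downarrow0}\Theta(\lambda\delta^{-2})\lesssim\lambda^{-1}.
\label{eq:times}
\end{equation}
\end{theorem}

\subsubsection{Length scales}

Since particles move at unit speed, the two relaxation times are also downhill
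lengths. The current reaches its final value on the scale $\xi_f$ and the flow
pattern on the scale $\xi_n$, where
\begin{equation}
\xi_f\asymp\delta^{-3/2},\qquad \xi_n\asymp\delta^{-2}\asymp 1/J .
\end{equation}
In the intermediate regime $\xi_f\ll t\ll\xi_n$ the current is already steady,
but a finite fraction of it uses outlets that are not on the final network.

\subsubsection{Adiabatic forcing and universality class}

With adiabatic forcing only primary outlets are used below threshold. The problem
is then parking on a critical branching tree with offspring variance
$\Sigma^2=1/2$, where a site receives two cars with probability $p$ and none
otherwise. For arrivals of mean $\mu$ and variance $\sigma^2$ the parking
threshold is\cite{ch} $(1-\mu)^2=\Sigma^2(\sigma^2+\mu^2-\mu)$, which gives
$p_{c,a}=1/4$. The theorem therefore shows that $p_c>p_{c,a}$, while
\begin{equation}
\beta=2=1+\Gamma,\qquad\Gamma=1,\qquad\nu=3/2
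\end{equation}
are exactly the adiabatic values.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Model}
\label{sec:model}

\subsection{One-deep model}

The {\em record\/} of an outlet is the set $A\subset\{0,1,\ldots\}$ of times at
which a particle leaves through it. A site whose inlets have records $A$ and $A'$
receives particles at the times $A+1$ and $A'+1$. A source adds the time $0$ to
this list. A trap deletes one copy of the earliest time, if there is one. The
primary record $P(A,A')$ is the set of remaining times, and the secondary record
$S(A,A')\subset P(A,A')$ consists of those that occur twice. A trap with
$A=A'=\emptyset$ is called a {\em vacancy}.

The records $A$ and $A'$ are independent. Their common law is that of $P$ or $S$,
chosen with equal probabilities. The truncations $A^T=A\cap[0,T)$ and $A'^T$
determine $P^{T+1}$ and $S^{T+1}$, so $A^T$ depends on finitely many sites. Put
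\begin{gather*}
\rho_t=\Pr(t\in A),\qquad r_t=\sum_{s\geq t}\rho_s,\\
N=|A|,\qquad N_T=|A^T|,\qquad m=\E N,\qquad m_T=\E N_T .
\end{gather*}
Then $J(t)=2\rho_t$ and $\rho_0=p/2$. The sequence $\rho_t$ decreases, because
\begin{equation}
2(\rho_t-\rho_{t+1})=\Pr(\text{a site is a trap that is filled at time $t+1$}).
\label{eq:loss}
\end{equation}

There are $2^k$ sites $k$ rows above a given site. Each outlet on the path from
one of them is primary with probability $1/2$, and the inlets that join the path
from the side carry independent records. A sum over uphill sites can thus be
evaluated by starting at one site and moving down, meeting an independent site
and an independent record at each step. We call this {\em counting downhill}.
Following primary outlets in this way gives a Markov chain
$A_{k+1}=P(A_k,A'_k)$, which we call a {\em stream\/} with {\em inputs\/} $A'_k$.

Let $W_k$ be the number of sites $k$ rows above a site that drain to it by
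primary outlets. This is a critical branching process, so\cite{an}
$\E W_k^2=1+k/2$ and $\Pr(W_k>0)\lesssim1/k$. Let $H_k$ be the event that an
outlet is the last of $k$ consecutive primary outlets. If $H_k$ fails, any
particle on the outlet has used a secondary outlet among its last $k$. A
secondary outlet is used at time $s$ with probability at most $\rho_{s-1}^2$.
Therefore
\begin{equation}
\Pr(H_k)\lesssim1/k,\qquad
\Pr(t\in A,\ \text{not }H_k)\leq k\rho_{t-k}^2\quad(t\geq k).
\label{eq:stray}
\end{equation}

\subsection{Added particles}

We follow the difference between two coupled systems, as is done with
second-class particles in exclusion processes.

\begin{lemma}\label{lem:extra}
Add a time $\tau\notin A$ to the inlet $A$. If the site was a vacancy, the
outlets are unchanged. Otherwise exactly one outlet gains one particle. Its time
is $\tau+1$ at a source and $\max\{\tau,\min(A\cup A')\}+1$ at a trap. It is on
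the secondary outlet only if $\tau\in A'$ or $\min A=\min A'>\tau$.
\end{lemma}

\begin{proof}
If the added particle is the first to reach a trap, it is captured in place of
the one that was previously first, and that one becomes the extra particle. In
all other cases the added particle is itself the extra one. The extra particle
takes the secondary outlet only if another leaves at the same time. This gives
the two alternatives.
\end{proof}

We say that an extra particle is {\em diverted\/} when it takes a secondary
outlet. On a stream, an extra particle with time $\tau$ is diverted at the next
site with conditional probability at most $2\rho_\tau$.

Turning a trap into a source can be done in two stages, through a saturated
site that neither captures nor emits. Each stage creates at most one extra
particle. Hence all records increase with $p$ in the usual coupling. Russo's
formula\cite{russo} and counting downhill give
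\begin{equation}
dm_T/dp=\tfrac12(L_1+L_2),
\label{eq:russo}
\end{equation}
where $L_i$ is the expected number of outlets that the extra particle of stage
$i$ passes at times less than $T$. Since $S\subset P$, the records along its
route are contained in those of a stream with the same inputs. It is therefore
captured no later than the first vacancy of that stream.

\subsection{Effective mass}

A stream loses particles to secondary outlets at a rate that depends on its
record. We compensate for this with a corrector, that is, a solution of the
Poisson equation for the chain.\cite{gordin} Suppose that $m<\infty$. Let
$K_k=|S(A_k,A'_k)|$, and let $\E_A$ refer to a stream started from the finite set
$A$. By monotonicity $\E_\emptyset K_k$ increases to a limit $\kappa\leq m$.
Define
\begin{equation}
V(A)=|A|-\sum_{k\geq0}\big(\E_AK_k-\E_\emptyset K_k\big),\qquad
\gamma=m-(1-2p)-\kappa .
\end{equation}
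Also let $R(n)=\sum_{t<n}\min(1,2r_t)$, which is $o(n)$.

For a site with inlets $A$ and $A'$ we abbreviate
\begin{gather*}
V=V(A),\quad V'=V(A'),\quad X=V(P),\quad Z=V(S),\quad I=X-V-V',\\
N_+=1+\max(N,N'),\qquad N_-=1+\min(N,N').
\end{gather*}

\begin{lemma}\label{lem:V}
(a) Adding a time $t$ to $A$ raises $V$ by at most $1$. It raises $V$ by at least
$1-2r_t$, and by at least $c_0=\prod_s(1-2\rho_s)>0$. In particular
$N-R(N)\leq V\leq N$, and $N\leq2V+C$.

(b) $\E[X-V\mid A]=\gamma+\Pr(\text{vacancy}\mid A)$.

(c) $|X-V|\leq N'+C$ and $|I+Z|\lesssim1+R(N_-)$, while $Z\leq|A\cap A'|$.

(d) If $p<\tilde p$ and $\tilde m<\infty$, then
$0\leq\tilde\gamma-\gamma\leq\tilde m-m+2(\tilde p-p)$.
\end{lemma}

\begin{proof}
(a) An extra particle raises $\sum_kK_k$ by one if it is ever diverted, and
otherwise does not change it. The increment of $V$ is thus the probability that
it is never diverted. At step $k$ its time is at least $t+k$, so the conditional
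probability of diversion is at most $2\rho_{t+k}$. The bound on $N-V$ follows
because the times in $A$ are distinct and $r_t$ decreases.

(b) Conservation of particles gives
$|P|=N+N'\pm1-K_0+\ind_{\text{vacancy}}$, with the upper sign at a source.
One step of the chain changes the expectation of the series in $V$ by
$\kappa-\E_AK_0$, by telescoping. Subtracting gives (b).

(c) Changing the input from $\emptyset$ to $A'$ changes $X$ by at most $N'$, and
changing the type of the site changes it by at most $2$. Averaging and using (b)
gives $V(P(A,\emptyset))=V+O(1)$, and hence the first bound. Now add the particles
of $A'$ one at a time. Exactly $|S|$ of the extra particles are diverted at this
site, at most one is captured, and (a) applies to the rest. Thus
$X=V+N'-|S|+O(1+R(N'))$. Also $V'=N'+O(R(N'))$ and $Z=|S|+O(R(N'))$. This bounds
$I+Z$ in terms of $R(N')$, and by symmetry in terms of $R(N)$. The last bound is
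clear.

(d) Couple the two streams. Extra particles enter at a mean rate of at most
$\tilde m-m+2(\tilde p-p)$ per step, and each is diverted at most once. So
$\tilde\kappa-\kappa$ lies between zero and this rate.
\end{proof}

Thus $V$ acts as the mass of a stream, with a constant drift $\gamma$. We shall
also use it on streams with other inputs. Construct $V$, $\gamma$, $\rho_t$ and
$r_t$ at some $p_0$, and take $T$ so large that $r_T\leq1/4$. Run a stream at
$p=p_0+\delta$ with its inputs truncated at $T$, and put
$\Delta_T=m_T(p)-m_T(p_0)$. Let $U_k=V(A_k)+1$ until the first vacancy, and
$U_k=0$ afterwards. Before that vacancy,
\begin{equation}
\E[U_{k+1}-U_k\mid A_k]\leq\gamma-\tfrac12\sum_{t\geq T,\ t\notin A_k}\rho_t
+\Delta_T+2\delta .
\label{eq:drift}
\end{equation}
Indeed, at $p_0$ with full inputs the left side equals $\gamma$, by (b). Each
added particle raises $U_{k+1}$ by an amount in $[0,1]$, which accounts for
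$\Delta_T+2\delta$. Next, restore the times $t\geq T$ of the input in increasing
order. By Lemma~\ref{lem:extra}, such a particle can be diverted at this site only
if $t\in A_k$. Otherwise it raises $U_{k+1}$ by at least $1-2r_T\geq1/2$. The same
comparison shows that for $\delta=0$ the left side of Eq.~(\ref{eq:drift}) is at
least $\gamma-r_T$.

\subsection{Threshold}

\begin{lemma}\label{lem:stab}
Suppose that $m<\infty$ and $\gamma\leq0$ at $p_0$, and put
$\eta_T=|\gamma|+r_T/2$. For large $T$ and $0\leq\delta\leq c\eta_T^2$ we have
$\Delta_T\lesssim\delta/\eta_T$.
\end{lemma}

\begin{proof}
Consider a stream whose inputs are truncated at $T$, and whose record is also
truncated at $T$ after each step. Truncation only lowers $U$. While
$\Delta_T+2\delta\leq\eta_T/2$, Eq.~(\ref{eq:drift}) gives $U$ a drift of at most
$-\eta_T/2$. The initial mean of $U$ is bounded, so the first vacancy comes after
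$O(1/\eta_T)$ steps on average. At that site the extra particle in
Eq.~(\ref{eq:russo}), if it has survived so far, is either captured or given a time
greater than $T$. Hence $d\Delta_T/d\delta\lesssim1/\eta_T$. By continuity, the
condition on $\Delta_T+2\delta$ cannot fail before $\delta=c\eta_T^2$.
\end{proof}

We define $p_c$ as the supremum of the values of $p$ with $m<\infty$ and
$\gamma<0$. These form an interval by Lemma~\ref{lem:V}(d).

Let $\pi_t=\Pr(t\in A_k)$ for a stream that has run $k>t$ steps. It depends
neither on $k$ nor on the initial record.

\begin{lemma}\label{lem:pc}
We have $\frac14<p_c<\frac12$. At $p_c$, $m\leq2$ and $\gamma=0$.
\end{lemma}

\begin{proof}
The two outlets of a site share $(N_T+N_T'\pm1)_+$ particles with times up to
$T$. Let $v_T$ be the probability that this positive part acts. Taking means gives
$v_T=1-2p+2\rho_T\geq1-2p$. Taking second moments then gives
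\begin{equation}
0\leq\E N_{T+1}^2-\E N_T^2\leq m_T^2-2(1-2p)m_T+p .
\end{equation}
For $p<1/4$ the right side is negative when $m_T=1-2p$. Since $m_T$ is continuous
in $p$ and vanishes at $p=0$, it follows that $m\leq1-2p$ for $p\leq1/4$. For
these $p$, $\gamma\leq-\kappa<0$.

Next suppose that $m<\infty$ and $\gamma\leq0$. Since
$\kappa\leq\sum_t\rho_t\pi_t$, we have $\sum_t\rho_t(1-\pi_t)\leq1-2p$, and so
$p<1/2$. Also $\pi_0=p$ and $\pi_{t+1}\leq\pi_t+\rho_t(1-\pi_t)$. Therefore
$\pi_t\leq1-p$ for all $t$, which yields $m\leq(1-2p)/p$.

Each $m_T$ is continuous and increasing in $p$. Hence $m(p)\uparrow m(p_c)\leq2$ as
$p\uparrow p_c$, and Lemma~\ref{lem:V}(d) gives $\gamma(p_c)\leq0$. If
$\gamma(p_c)<0$, Lemma~\ref{lem:stab} applies uniformly in $T$. It gives
$m(p_c+\delta)\leq m(p_c)+C\delta$, so that $\gamma(p_c+\delta)<0$ for small
$\delta$. This contradicts the definition of $p_c$. Thus $\gamma(p_c)=0$, and in
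particular $p_c\neq1/4$.
\end{proof}

Since $m(p_c)$ is finite, $J=0$ for $p\leq p_c$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Dynamic Critical Behavior}
\label{sec:crit}

In the adiabatic problem the exponents are fixed by a balance of third moments of
the mass.\cite{rajesh} We first establish such a balance for the effective mass,
and then move above threshold.

\subsection{Upper bounds at threshold}

\begin{lemma}\label{lem:upper}
At $p_c$,
\begin{equation}
\rho_t\lesssim t^{-4/3},\qquad \E N_T^3\lesssim T,\qquad
\E[N;N>x]\lesssim x^{-1/2}.
\label{eq:upper}
\end{equation}
\end{lemma}

\begin{proof}
Take $1/4\leq p<p_c$. All estimates below are uniform in $p$, since $m\leq2$ and
$r_t(p)\leq r_t(p_c)\to0$. Apply Lemma~\ref{lem:V} to a site with inlets $A^T$ and
$A'^T$, and let $Y_T=\E V(A^T)^3$. Then $2Y_{T+1}=\E(X^3+Z^3)$, and
\begin{align}
X^3+Z^3&=V^3+V'^3+3V^2(X-V)+3V'^2(X-V')+q,\nonumber\\
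q&=6VV'I+3(V+V')I^2+I^3+Z^3 .
\label{eq:q}
\end{align}
Truncating the input only lowers $X$, so $\E[V^2(X-V)]\leq\gamma\E V^2$.

If $I$ were equal to $-Z$, then $q$ would be $3Z[(V+V')Z-2VV']$. Since
$Z\leq\min(V,V')+R(N_-)$, this is at most $CN_+N_-R(N_-)$. The derivative of $q$
with respect to $I$ is $O(N_+N_-)$, so Lemma~\ref{lem:V}(c) gives
\begin{equation}
0\leq Y_{T+1}-Y_T\leq3\gamma\,\E V(A^T)^2+C\,\E\big[N_+N_-(1+R(N_-))\big].
\label{eq:third}
\end{equation}
For any $L$, the last expectation is at most
$C_L+C\,\E(N_T+1)^2\,\E[N;N>L]$. As $\gamma<0$, a large $L$ shows that
$\E N^2<\infty$. Hence the last expectation has a finite value $G\geq1$ for
untruncated records, and $\E N_T^3\lesssim GT$. We show that $G$ stays bounded as
$p\uparrow p_c$.

By H\"older's inequality and Eq.~(\ref{eq:stray}), applied to the times in $[2t,4t)$,
\[
2t\rho_{4t}\leq\E[N_{4t};H_t]+2t^2\rho_t^2\lesssim(G/t)^{1/3}+(t\rho_t)^2 .
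\]
Now $t\rho_t\leq2r_{t/2}$ tends to zero uniformly in $p$. Iterating along powers
of $4$ gives $t\rho_t\lesssim(G/t)^{1/3}$, and so $r_t\lesssim(G/t)^{1/3}$.
Splitting $A$ at the time $T=x^{3/2}G^{-1/2}$ gives
\[
\E[N;N>x]\lesssim x^{-2}\E N_T^3+r_T\lesssim(G/x)^{1/2}.
\]
(If $T<1$ this bound is trivial.)

We also have $R(y)\lesssim y\min\{\epsilon(y),(G/y)^{1/3}\}$, where
$\epsilon(y)\to0$ is the value of $R(y)/y$ at $p_c$. Dividing the range of $N_-$
at the powers of two,
\[
G\lesssim1+\sum_{y=2^j}R(y)\,\E[N;N\geq y]^2
\lesssim1+\sum_{y=2^j\leq G}y\,\epsilon(y)
+G\sum_{y=2^j>G}\min\{\epsilon(y),(G/y)^{1/3}\}.
\]
The right side is $o(G)$ as $G\to\infty$. So $G$ is bounded, and we may let
$p\uparrow p_c$.
\end{proof}

From now on $V$, $R$, $r_t$ and $\pi_t$ refer to $p_c$. It follows from
Eq.~(\ref{eq:upper}) that, at $p_c$ and for any event $H$,
\begin{equation}
r_t\lesssim t^{-1/3},\quad R(n)\lesssim n^{2/3},\quad
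\E N_T^2\lesssim T^{1/3},\quad \E[N;H]\lesssim\Pr(H)^{1/3}.
\label{eq:conseq}
\end{equation}

A stream at $p_c$ that starts empty and has its inputs truncated at $T$ will be
called a {\em $T$-stream}. Its mass has nonpositive drift unless it is empty, so
each step raises $\E V^2$ by at most $C(1+\E N_T^2)\lesssim T^{1/3}$. The drift is
also at least the probability of a vacancy minus $r_T$. If $D_T$ is the expected
number of vacancies in its first $T$ steps, then
\begin{equation}
\E V(A_T)\lesssim T^{2/3},\qquad D_T\leq\E V(A_T)+Tr_T\lesssim T^{2/3}.
\label{eq:D}
\end{equation}
In particular $\sum_{t<T}\pi_t\lesssim T^{2/3}$, so that $\liminf_t\pi_t=0$.

\subsection{Lower bound at threshold}

Collisions contribute negatively to $q$, and we must exclude an exact
cancellation.

\begin{lemma}\label{lem:lower}
At $p_c$, $r_t\asymp t^{-1/3}$ and $\rho_t\asymp t^{-4/3}$.
\end{lemma}

\begin{proof}
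For $0<s\leq1\leq x$ define
\begin{gather*}
\phi(u)=e^{-u}-1+u,\qquad f(s)=\E\phi(sV),\qquad g(x)=x^3f(1/x)^2,\\
Q(x)=\E[N\min(1,N/x)].
\end{gather*}
Then $Q(x)\asymp xf(1/x)$ and $g(x)\asymp xQ(x)^2$. The aim is to show that $g$ has
a positive limit.

{\em Step 1: an exact identity.} Put $\psi=1-e^{-sV}$ and $\psi'=1-e^{-sV'}$.
Stationarity gives $\E(e^{-sX}+e^{-sZ})=2\E e^{-sV}$ and $\E I=-\E Z$. Since
$\gamma=0$, Lemma~\ref{lem:V}(b) gives $\E\psi I=-\E\psi\,\E V$. Substituting
$e^{-sX}=(1-\psi)(1-\psi')(1-sI+\phi(sI))$, we obtain
\[
f(s)^2=s^2(\E V)^2+s\E\psi\psi'I-\E\big[e^{-s(V+V')}\phi(sI)\big]-\E\phi(sZ).
\]
Divide by $s^2$ and let $s\to0$, dominating by $CN_+N_-$. This gives
$(\E V)^2=\frac12\E(I^2+Z^2)$. Eliminating $(\E V)^2$,
\[
g(1/s)=\E\Big[\frac{\psi\psi'I}{s^2}+\int_0^1\!\frac{1-u}{s}
\Big\{I^2\big(1-e^{-s(V+V'+uI)}\big)+Z^2\big(1-e^{-suZ}\big)\Big\}du\Big].
\]
The expression in square brackets tends to $q/6$, with $q$ as in
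Eq.~(\ref{eq:q}). Let $\omega=1+R(N_-)+|A\cap A'|$. Then
$|I|+Z\lesssim\omega\lesssim N_-$ and $0\leq V+V'+uI\lesssim N_+$. With
$g_\infty=\E q/6$ it follows that
\begin{equation}
|g(x)-g_\infty|\lesssim\E\big[N_+N_-\,\omega\min(1,N_+/x)\big],
\label{eq:gerr}
\end{equation}
provided that $\E[N_+N_-\omega]$ is finite.

{\em Step 2: convergence.} We claim that $\E[(N_+N_-)^{1+\chi}\omega]<\infty$ for
small $\chi>0$. All moments of $N$ of order less than $3/2$ are finite. Since
$R(N_-)\lesssim(N_+N_-)^{1/3}$, only the term $|A\cap A'|$ needs attention. It
contributes $\sum_te_t^2$, where $e_t=\E[(N+1)^{1+\chi};t\in A]$.

Fix $0<\epsilon<1/30$ and let $1/b=1/3-\epsilon$. For small $\chi$, H\"older's
inequality gives $e_t\lesssim\rho_t^{1/b}$. Using also $N_T\leq T$, it gives
\[
\sum_{t<T}e_t\lesssim(\E N_T^b)^{1/b}\lesssim T^{1-2/b}.
\]
The sum of $e_t^2$ over $[T,2T)$ is then
$O(T^{1-10/(3b)})=O(T^{-1/9+10\epsilon/3})$. This is summable over $T=2^j$, which
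proves the claim. Consequently $|g(x)-g_\infty|\lesssim x^{-\chi}$, and
$g_\infty\geq0$.

{\em Step 3: $\E N^2=\infty$.} Suppose otherwise. For a stream started empty, let
$M_k$ be $V(A_k)$ minus the number of vacancies so far. This is a martingale with
$\E M_k^2\lesssim k$. Given the input, a source and a trap yield increments that
differ by at least $c_0$. Hence $\sum_{j<k}(M_{j+1}-M_j)^2\geq ck$ with probability
at least $c$.

Burkholder's inequality\cite{burkholder} bounds $\E|M_k|^{3/2}$ below by a constant
times the moment of order $3/4$ of this sum. So $\E|M_k|^{3/2}\gtrsim k^{3/4}$, and
by H\"older's inequality $\E|M_k|\gtrsim k^{1/2}$. Therefore
$\E V(A_k)\geq\E(M_k)_+\gtrsim k^{1/2}$. But counting downhill gives
\[
\E V(A_k)\leq\E[XW_k]\leq\big(\E[X^2;W_k>0]\,\E W_k^2\big)^{1/2}=o(k^{1/2}),
\]
a contradiction. It follows that $xQ(x)\to\infty$ and $s^2=o(f(s))$.

{\em Step 4: large records are sparse.} Let $w_t=\E[\phi(sV);t\in A]$. By
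Lemma~\ref{lem:V}(c),
\[
|\phi(sX)-\phi(sV)-\phi(sV')|+\phi(sZ)\lesssim s^2N_+N_- .
\]
Hence, for any function $h$ of a record with $|h|\leq1$, stationarity and symmetry
give $\E[\phi(sV)h(A)]=\E[\phi(sV)h(P(A,A'))]+O(s^2)$. Iterating this $t+1$ times
yields
\begin{equation}
w_t=\pi_tf(s)+O\big((t+1)s^2\big).
\label{eq:w}
\end{equation}

We also need a bound that is uniform in large $t$. Use the identity
$\phi(u+v)=\phi(u)+\phi'(u)v+e^{-u}\phi(v)$ together with
Lemma~\ref{lem:V}(b,c). For $A\neq\emptyset$ they give
$\E[\phi(sX)\mid A]\leq\phi(sV)+Cf(s)$. A particle on an outlet at time $t+1$ was
on an inlet at time $t$, and $Z\leq X$. So $w_{t+1}\leq w_t+C\rho_tf(s)$.
Combining this with Eq.~(\ref{eq:w}),
\begin{equation}
\limsup_{s\to0}\ \sup_{t\geq t_0}\frac{w_t}{f(s)}\leq\pi_{t_0}+Cr_{t_0}.
\label{eq:sparse}
\end{equation}
The right side can be made arbitrarily small by the choice of $t_0$.

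{\em Step 5: $g_\infty>0$.} Let
$h(y)=\E[N_+\min(1,N_+/y)N_-\omega;\,N_-\leq y]$. We claim that $h(y)=o(g(y))$.
By symmetry we may let $A'$ be the smaller record. The part $1+R(N_-)$ of $\omega$
contributes at most
\[
CQ(y)\,\E[(N'+1)(1+R(N'+1));N'<y]=Q(y)\,o(yQ(y)),
\]
because $R(n)=o(n)$ and $yQ(y)\to\infty$. The part $|A\cap A'|$ contributes at most
\[
C\sum_t(yw_t+1/y)\,\E[N'+1;\,t\in A',\,N'<y],
\]
where $w_t$ is taken at $s=1/y$. The times $t<t_0$ give $O(t_0Q(y))$, which is
$o(g(y))$. The sum of the last factor over all $t$ is $O(yQ(y))$. By
Eq.~(\ref{eq:sparse}), the times $t\geq t_0$ therefore give an arbitrarily small
multiple of $yQ(y)^2$. This proves the claim.

Suppose now that $g_\infty=0$, and put $\Sigma(x)=\sum_{j\geq0}g(2^jx)$. Step 2
gives $0<\Sigma(x)\lesssim x^{-\chi}$. Dividing the range of $N_-$ in
Eq.~(\ref{eq:gerr}) at the points $2^jx$, we get
$g(x)\lesssim\sum_jh(2^jx)=o(\Sigma(x))$. Then
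$\Sigma(2x)=\Sigma(x)-g(x)=(1-o(1))\Sigma(x)$. This is incompatible with decay as
a power of $x$. Hence $g_\infty>0$.

{\em Step 6: conclusion.} We now have $Q(x)\gtrsim x^{-1/2}$. On the other hand,
$Q(x)\leq\E N_t^2/x+2r_t$. Take $x=Lt^{2/3}$ with $L$ a large constant and use
Eq.~(\ref{eq:conseq}). This gives $r_t\gtrsim t^{-1/3}$. For another large
constant $L$ we then have $Lt\rho_t\geq r_t-r_{Lt}\gtrsim t^{-1/3}$.
\end{proof}

\subsection{Critical scaling regime}

Let $p=p_c+\delta$. From here on $\rho_t$ refers to $p$, and $\rho_t^c$ to $p_c$.
Put $T_\delta=c\delta^{-3/2}$ with $c$ small, and $T_0=\infty$ when $\delta=0$.
Lemmas~\ref{lem:stab} and~\ref{lem:lower} show that, for large $T\leq T_\delta$,
\begin{equation}
\Delta_T\lesssim\delta T^{1/3},\qquad \Delta_T+2\delta\leq r_T/8 .
\label{eq:window}
\end{equation}
For these $T$ we have $(T/2)\rho_T\leq\Delta_T+r_{T/2}\lesssim T^{-1/3}$. Since
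$\rho_t$ decreases, it follows that for all $t\geq1$
\begin{equation}
\rho_t\lesssim t^{-4/3}+\delta^2 .
\label{eq:rhoup}
\end{equation}
In particular $J\lesssim\delta^2$.

Above threshold a record may be infinite. Late particles are nevertheless
confined to few outlets:
\begin{equation}
\Pr\big(A\cap[T',\infty)\neq\emptyset\big)\lesssim\rho_T+\frac{\ln T'}{T'}
\qquad(T'\geq2T\geq2).
\label{eq:confine}
\end{equation}
This is proved in Sec.~\ref{sec:confine}, independently of the present section.

\subsection{Drainage basin}

\begin{lemma}\label{lem:basin}
Let $1\leq T\leq T_\delta$. A stream started from a typical record meets no
vacancy in $T$ steps with probability $O(T^{-2/3})$.
\end{lemma}

\begin{proof}
We may take $T$ large. Call an outlet exceptional if $H_{T/2}$ holds for it, or if
it carries a particle at a time $t\geq T^{5/4}$. By Eqs.~(\ref{eq:stray}),
(\ref{eq:rhoup}) and~(\ref{eq:confine}), this has probability $O(1/T)$. By
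Eq.~(\ref{eq:stray}), the mean number of particles with times $t\geq T$ on
unexceptional outlets is $O(T^{9/4}\rho_{T/2}^2)=O(T^{-5/12})$.

Modify the stream by truncating the exceptional inputs at $T$, and treat the
initial record in the same way. While $V(A_k)\leq T^{2/3}$ we have
$\sum_{t\geq T,\,t\in A_k}\rho_t^c\lesssim T^{-2/3}$. By Eqs.~(\ref{eq:drift})
and~(\ref{eq:window}), the drift of $U$ is then at most
\[
-r_T/2+r_T/8+O(T^{-5/12})\leq-r_T/4 .
\]
Stop at the first vacancy, or when $V>T^{2/3}$, or after $T$ steps. The mean
stopping time is $O(1/r_T)=O(T^{1/3})$. The second reason for stopping has
probability $O(T^{-2/3})$ because $U$ is a nonnegative supermartingale, and so
does the third by Markov's inequality. The probability of meeting an exceptional
record before stopping is $O(T^{1/3}/T)$. In all other cases the unmodified stream
has met a vacancy.
\end{proof}

Taking $T=T_\delta$ gives $B\lesssim\delta$. At $p_c$ we may let $T\to\infty$, so
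$B=0$ for $p\leq p_c$.

For the opposite bound, recall that the extra particle in Eq.~(\ref{eq:russo})
cannot outlive the first vacancy of a stream started at a source. Its time grows
by at least one per step. Hence $\limsup_TT^{-1}dm_T/dp\leq B/p$. Since
$J=\lim_T2m_T/T$ and $B$ increases with $p$, integration from $p_c$ gives
\begin{equation}
J\lesssim\delta B .
\label{eq:JB}
\end{equation}
It remains to prove that $J\gtrsim\delta^2$.

\subsection{Current density}

Two things must be shown. Raising $p$ creates many particles that travel far
without being diverted, and few of these are trapped later.

\begin{lemma}\label{lem:grow}
Fix $\lambda\geq1$ and let $T=\lambda\delta^{-3/2}$. For $\delta$ small enough,
$dm_{3T}/dp\gtrsim T^{1/3}$ throughout $[p_c,p_c+\delta]$, with a constant
independent of $\lambda$.
\end{lemma}

\begin{proof}
Follow the extra particle that is created at time $0$ in Eq.~(\ref{eq:russo}). Let
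$k_0$ be a large constant. With probability at least $[p(1-\rho_0)]^{k_0}$, the
next $k_0$ sites are sources and do not divert it. From there on, couple its
stream to a $T$-stream contained in it, and let $U_k$ refer to the latter.

Let $\mathcal H_k$ be the event that the true input at step $k$ contains one of the
at most two times that Lemma~\ref{lem:extra} singles out. Both are determined by
the past and are at least $k_0+k$. So $\mathcal H_k$ has conditional probability at
most $2\rho_{k_0+k}$. Stop after the first step at which $\mathcal H_k$ occurs or
the $T$-stream has a vacancy, or else after $T$ steps. Until then the extra
particle survives, and by Lemma~\ref{lem:extra} its time is less than $3T$. Let
$\Lambda\geq1$ be the expected number of steps. It suffices to show that
$\Lambda\gtrsim T^{1/3}$.

The drift of $U$ lies in $[-r_T,0]$, and $U_0=1$. Hence
\begin{equation}
1\leq\E U_{\text{stop}}+r_T\Lambda .
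\label{eq:stop}
\end{equation}
A vacancy contributes nothing to $\E U_{\text{stop}}$. To bound the contribution
of the events $\mathcal H_k$, note that $U_{k+1}\leq U_k+N_T'+C$ and $\E U_k\leq1$.
By Lemma~\ref{lem:basin} at $p_c$, step $k$ is reached with probability
$O((k+1)^{-2/3})$. Using the last bound of Eq.~(\ref{eq:conseq}) and then
Eq.~(\ref{eq:rhoup}), the contribution is at most
\[
C\sum_{k<T}\Big[\rho_{k_0+k}+(k+1)^{-2/3}\rho_{k_0+k}^{1/3}\Big]
\lesssim k_0^{-1/9}+T\delta^2+(T\delta^2)^{1/3}.
\]
This is less than $1/2$ if $k_0$ is large and $\delta$ is small.

The process runs for all $T$ steps with probability at most $\Lambda/T$. Also
$\E U_{\text{stop}}^2\lesssim\Lambda T^{1/3}$, since $\E N_T^2\lesssim T^{1/3}$. By
the Cauchy--Schwarz inequality this case contributes $O(\Lambda T^{-1/3})$.
Equation~(\ref{eq:stop}) now reads $1/2\lesssim\Lambda T^{-1/3}$.
\end{proof}

\begin{lemma}\label{lem:late}
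For all $p\geq p_c$ and all large $T$,
\begin{equation}
\rho_{4T}-\rho_\infty\lesssim T^{-4/3}+T^{5/4}\rho_{2T}^2 .
\label{eq:late}
\end{equation}
\end{lemma}

\begin{proof}
By Eq.~(\ref{eq:loss}), we must bound the probability that a site $z$ is a trap
filled at a time $t>4T$. Consider any path of primary outlets that ends at $z$ and
has length at most $T$. The $T$-stream along it is contained in the true records,
and all its times are at most $2T$. It therefore has a vacancy at $z$. We now trace
the captured particle back through its last $T$ outlets. There are three cases.

(i) All of them are primary. Then $H_{T/2}$ holds for each of the last $T/2$
outlets, and the $T$-stream started below each of these has a vacancy at $z$.
Counting downhill, $T/2$ times the probability of this case is
$O(\Pr(H_{T/2})D_T)$. By Eq.~(\ref{eq:D}) the probability is $O(T^{-4/3})$.

(ii) One of them is secondary, and $t\leq2T^{5/4}$. Each passage of a particle
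through a secondary outlet accounts for at most one such trap. The mean number of
these passages per site, at the relevant times, is at most $2T^{5/4}\rho_{2T}^2$.

(iii) One of them is secondary, and $t>2T^{5/4}$. Take the last secondary outlet.
Both inlets of its site carry a particle later than $T^{5/4}$, and the $T$-stream
started below it has a vacancy at $z$. Counting downhill and using
Eq.~(\ref{eq:confine}), the probability is at most
$C(\rho_{2T}+T^{-5/4}\ln T)^2D_T$. This is bounded by the right side of
Eq.~(\ref{eq:late}).
\end{proof}

Fix $\lambda\geq1$, let $T=\lambda\delta^{-3/2}$, and let $\delta$ be small. For
$T_\delta\leq t\leq3T$, Eqs.~(\ref{eq:rhoup}) and~(\ref{eq:late}) give
\begin{equation}
\rho_t-\rho_\infty\lesssim t^{-4/3}+\lambda^{5/4}\delta^{17/8}
\lesssim t^{-4/3}.
\label{eq:relax}
\end{equation}
Combining Lemma~\ref{lem:grow} with Eqs.~(\ref{eq:window}) and~(\ref{eq:relax}),
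\[
\lambda^{1/3}\delta^{1/2}\lesssim\Delta_{3T}
\leq\Delta_{T_\delta}+\sum_{T_\delta\leq t<3T}\rho_t
\lesssim\delta^{1/2}+\lambda\delta^{-3/2}\rho_\infty .
\]
The constants do not depend on $\lambda$. A sufficiently large fixed $\lambda$
therefore gives $J\gtrsim\delta^2$, and Eq.~(\ref{eq:JB}) gives $B\gtrsim\delta$.
Since $\rho_t\geq\max(\rho_t^c,\rho_\infty)$, this completes the proof of
Eq.~(\ref{eq:main}). The first part of Eq.~(\ref{eq:times}) follows from
Eq.~(\ref{eq:relax}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Development of the Channel Network}
\label{sec:net}

\subsection{Stationary networks}
\label{sec:confine}

A network of density $y$ assigns a value $\zeta\in\{0,1\}$ to each outlet, with
$\Pr(\zeta=1)=y$. The primary outlet of a site takes the larger of the two inlet
values, and the secondary outlet takes the smaller. The average of $2y-y^2$ and
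$y^2$ is $y$. Independent values at a large distance uphill therefore give
consistent laws, and these define the network by Kolmogorov's extension theorem.
It does not involve the sources and traps.

To compare the network with the actual flow, put
\[
a_t=\Pr(t\in A,\,\zeta=0),\qquad b_t=\Pr(t\notin A,\,\zeta=1),
\]
so that $b_t-a_t=y-\rho_t$. Mismatches of opposite kinds cancel when they meet at a
site, and all others are passed on. A trap can only remove a mismatch of the first
kind or create one of the second. The inlets are independent, so
\begin{equation}
a_{t+1}\leq a_t(1-b_t),\qquad b_{t+1}\geq b_t(1-a_t).
\label{eq:ab}
\end{equation}

This is the annihilation argument that gives the mean field $1/t$ convergence of
two flows without traps in Ref.~\onlinecite{wf1}. For two networks of equal density
on the same lattice it gives $a=a-a^2$, and hence $a=0$. The network is thus fixed
by the choice of primary outlets. The {\em steady-state network\/} is the one with
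$y=\rho_\infty$, and $\Theta(t)=a_t/\rho_t$ for this value of $y$.

To prove Eq.~(\ref{eq:confine}), take $y=\rho_T+\epsilon$ with
$\epsilon=4\ln T'/T'$. There is nothing to prove unless $y<1$. For $t\geq T$ we have
$b_t\geq\epsilon$, so $a_t\leq e^{-\epsilon(t-T)}$. The probability in
Eq.~(\ref{eq:confine}) is at most
$y+\sum_{t\geq T'}a_t\lesssim\rho_T+\epsilon+1/T'$, as required.

\subsection{Network scaling regime}

Now take $y=\rho_\infty$. A trap emits nothing at time $0$, so
$b_0\geq(1-p)\rho_\infty$. Since $a_s\leq\rho_s\leq1/2$, Eq.~(\ref{eq:ab}) gives
$b_t\geq b_0e^{-2m_t}$. By Eq.~(\ref{eq:rhoup}), $m_t\lesssim1+t\delta^2$. For
$t\leq\delta^{-2}$ we therefore have
\[
a_t=b_t+\rho_t-\rho_\infty\geq c\rho_\infty+(\rho_t-\rho_\infty)\gtrsim\rho_t ,
\]
which is the bound $\Theta(t)\gtrsim1$.

For later times let $\epsilon_t=\rho_t-\rho_\infty$. For $s\geq t$ we have
$b_s\geq a_s-\epsilon_t$. The quantity $u_s=(a_s-\epsilon_t)_+$ then obeys
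$u_{s+1}\leq u_s-u_s^2$, so that $a_{2t}\leq\epsilon_t+1/t$. Take
$2t=\lambda\delta^{-2}$. The first part of Eq.~(\ref{eq:times}) and the
monotonicity of $\rho_t$ show that $\epsilon_t=o(\delta^2)$. Dividing by
$\rho_{2t}\gtrsim\delta^2$ gives the second part of Eq.~(\ref{eq:times}), and
completes the proof of the theorem.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Applications and Conclusions}
\label{sec:conc}

We have shown that, in mean field theory, a sudden increase of the force moves the
threshold of the one-deep model and leaves $\beta$, $\Gamma$ and $\nu$ unchanged.
Collisions between particles near their sources occur at a finite rate. They
change the drift of a stream, through $\kappa$, and they change the amplitude
$g_\infty$. Collisions between particles that have travelled far are too rare to
affect the third moment balance. They nevertheless determine where the current
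finally flows, on the longer scale $\xi_n$. This is the dangerous irrelevance
proposed in Ref.~\onlinecite{wf2}.

For vortex systems, the result supports the expectation that critical exponents can
be reproducible even when the critical current depends on how the drive is applied.
It also shows that a steady mean current, or voltage, need not mean that the
channels have settled.

The theorem determines orders of magnitude, and gives neither the amplitudes nor the
value of $p_c$. It does not determine the exponents in two dimensions. There the
inputs to a stream are correlated and a diverted particle can meet the same stream
again, so the drift of the effective mass is no longer constant. Extending the
proof to lattices of dimension greater than three, where mean field exponents are
expected,\cite{nf} would require control of these correlations.

\end{document}
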